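\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{definition}{Definition}
\DeclareMathOperator{\Alt}{Alt}
\def\longbox#1{\parbox{0.85\textwidth}{#1}}

\title{On the local choosability of claw-free perfect graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mishra, Narayanan and Shankar recently proved that every claw-free
perfect graph $G$ can be colored from any lists of size $\omega(G)$.
We prove that it is enough for the list of each vertex to be as large
as the largest clique containing that vertex, even when a clique of
simplicial vertices is precolored.  This also extends the local version
of Galvin's theorem, due to Borodin, Kostochka and Woodall, to all
claw-free perfect graphs.  For perfect line-graphs we show that the same
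list sizes suffice in the on-line setting.
\end{abstract}

\section{Introduction}

Graphs are finite and simple; multigraphs may have parallel edges but no
loops.  A \emph{list assignment} $L$ gives each vertex $v$ a set $L(v)$
of colors, and an \emph{$L$-coloring} is a proper coloring in which each
vertex receives a color from its list.  The \emph{choice number} $ch(G)$
\cite{ERT,Viz} is the least $k$ such that $G$ has an $L$-coloring
whenever all lists have size at least $k$.  We always have
$\omega(G)\le\chi(G)\le ch(G)$.  A graph is \emph{perfect} if
$\chi=\omega$ holds in all its induced subgraphs, and \emph{claw-free} if
it has no induced $K_{1,3}$.

\begin{conjecture}[Gravier and Maffray \cite{GM97,GM98}]\label{conj}
If $G$ is claw-free, then $ch(G)=\chi(G)$.
\end{conjecture}

Among perfect graphs, the conjecture was proved for line-graphs of
bipartite multigraphs by Galvin \cite{Gal}, for all line-graphs by
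Peterson and Woodall \cite{PW}, for $\omega\le3$ by Gravier and Maffray
\cite{GM04}, and for $\omega\le4$ by Gravier, Maffray and Pastor
\cite{GMP}.  Narayanan, Vasudevan and Somasundaram \cite{NVS} proved it
for the elementary graphs defined below, and the perfect case was then
settled in the following form.  A vertex is \emph{simplicial} if its
neighbors form a clique.

\begin{theorem}[Mishra, Narayanan and Shankar \cite{MNS}]\label{thm:mns}
Let $G$ be a claw-free perfect graph and $S$ a clique of simplicial
vertices, possibly empty.  If the vertices outside $S$ have lists of size
at least $\omega(G)$, then every proper coloring of $S$ extends to $G$
using these lists.
\end{theorem}

In this theorem one large clique forces long lists throughout the graph.
For Galvin's theorem this is known to be unnecessary.  Let $\omega_G(v)$
be the largest size of a clique of $G$ that contains $v$.

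\begin{theorem}[Borodin, Kostochka and Woodall \cite{BKW}]\label{thm:bkw}
The line-graph $G$ of a bipartite multigraph is $L$-colorable whenever
$|L(v)|\ge\omega_G(v)$ for every vertex $v$.
\end{theorem}

Our main result contains both theorems.

\begin{theorem}\label{thm:main}
Let $G$ be a claw-free perfect graph and $S$ a clique of simplicial
vertices, possibly empty.  If every vertex $v\notin S$ has a list of size
at least $\omega_G(v)$, then every proper coloring of $S$ extends to $G$
using these lists.
\end{theorem}

Complete graphs show that no smaller function of $\omega_G(v)$ will do,
and $K_{3,3}$ and $C_5$ show that neither hypothesis on $G$ can be
dropped.

In the on-line version of list coloring \cite{Sch09}, each vertex $v$
starts with $t(v)$ tokens.  In each round Lister marks a non-empty set of
uncolored vertices, Painter colors a stable subset of it, and the other
marked vertices lose one token each.  The graph is \emph{$t$-paintable}
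if Painter can ensure that no vertex loses all its tokens.  This implies
colorability from all lists with $|L(v)|\ge t(v)$.

\begin{theorem}\label{thm:online}
If the line-graph $G$ of a multigraph is perfect, then $G$ is
$\omega_G$-paintable.
\end{theorem}

We have not been able to extend Theorem~\ref{thm:online} to all claw-free
perfect graphs, because Lemmas~\ref{lem:peculiar} and~\ref{lem:augment}
need to know the lists in advance.  Nor do we settle
Conjecture~\ref{conj}, which contains the list edge-coloring conjecture.

The proofs in \cite{NVS,MNS} add edges for as long as the clique number
permits.  This increases $\omega_G(v)$, so it cannot be done freely here.
We nevertheless owe much to earlier work.  The use of an extremal clique
cutset and the analysis of its attachments follow \cite{GMP}.
Lemma~\ref{lem:orders} adapts the argument of \cite{BKW}, and
Lemma~\ref{lem:augment} is the argument of \cite{NVS} with unequal list
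sizes.  Lemma~\ref{lem:rooted} is a local version of the mixed-list
theorem of \cite{MNS}, where Vandermonde factors are also moved across
pairs of cliques, as they are in our Section~\ref{sec:cobip}.  Peculiar
graphs with lists of equal size were treated in \cite{GM98}.

\medskip

For a set $X$ of vertices, $N(X)$ is the set of vertices outside $X$ with
a neighbor in $X$, $N[X]=X\cup N(X)$, and $L(X)=\bigcup_{x\in X}L(x)$.
Two disjoint sets are \emph{complete} (\emph{anticomplete}) to each other
if all (none) of the edges between them are present.  A clique may be
empty.  A graph is \emph{cobipartite} if two cliques cover it.  As in
\cite{MNS}, a clique $C$ is \emph{attachable} if $N(c)\setminus C$ is a
clique for every $c\in C$.  In a multigraph, $\delta(v)$ is the set of
edges at $v$ and $d(v)=|\delta(v)|$.  A \emph{clique cutset} is a clique
whose removal leaves a disconnected graph.

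\begin{definition}[Peculiar graph \cite{CS}]
A graph is \emph{peculiar} if it can be partitioned into non-empty
cliques $A_i,B_i,Q_i$ (indices modulo $3$) as follows.  The set $Q_i$ is
anticomplete to $A_i\cup B_i\cup Q_{i+1}\cup Q_{i+2}$, the set $A_i$ is
not complete to $B_{i+1}$, and any other two of the nine sets are complete
to each other.
\end{definition}

\begin{definition}[Elementary graph \cite{CS}]
A graph is \emph{elementary} if it has a red/blue coloring of its edges in
which no induced path on three vertices is monochromatic.
\end{definition}

\begin{theorem}[Chv\'atal and Sbihi \cite{CS}]\label{thm:cs}
A claw-free perfect graph with no clique cutset is peculiar or elementary.
\end{theorem}

\begin{theorem}[Maffray and Reed \cite{MR}]\label{thm:mr}
Let $G$ be a connected elementary graph that is not cobipartite.  There
are a bipartite multigraph $H$ and a stable set $\Phi\subseteq V(H)$ such
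that:
\begin{itemize}
\item[(a)] each $q\in\Phi$ has exactly two neighbors, which divide
$\delta(q)$ into two classes $X_q,Y_q$ of parallel edges;
\item[(b)] $G$ is obtained from the line-graph of $H$ by deleting, for each
$q\in\Phi$, some edges between $X_q$ and $Y_q$;
\item[(c)] for each $q\in\Phi$ at least one such edge is deleted, and the
remaining ones form a connected graph on $X_q\cup Y_q$.
\end{itemize}
\end{theorem}

The theorem is usually stated in terms of augmenting disjoint flat edges
of a line-graph; see \cite{GMP}, which includes the normalization (c).  A
flat edge is the pair of edges at a vertex $q$ of degree two in the root
multigraph.  Replacing these two edges by the parallel classes $X_q,Y_q$
gives the form above.

The next statement is Galvin's kernel argument.

\begin{theorem}[Galvin \cite{Gal}]\label{thm:galvin}
Let $H$ be a bipartite multigraph with a linear order on each set
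$\delta(v)$.  For $e=uv$, let $\pi(e)$ be the number of edges before $e$ at
$u$ plus the number before $e$ at $v$.  Then the line-graph of $H$ is
$(\pi+1)$-paintable.
\end{theorem}

Indeed, Painter colors a Gale--Shapley stable matching of the marked edges,
so an edge loses a token only when an edge before it is colored.

We end with two consequences of the theorems of K\H{o}nig and Hall.  A
\emph{pairing} is a set of disjoint pairs of non-adjacent vertices.
K\H{o}nig's theorem, applied to the complement, gives the first.

\begin{lemma}\label{lem:konig}
Let $X,Y$ be disjoint cliques, and fix a maximum pairing in $X\cup Y$, with
$\mu$ pairs.  Then a largest clique in $X\cup Y$ has size $|X|+|Y|-\mu$ and
contains every unpaired vertex.
\end{lemma}

\begin{lemma}[see Kierstead \cite{Kie}]\label{lem:pot}
If $G$ is not $L$-colorable but all its proper induced subgraphs are, then
$|L(V(G))|<|V(G)|$.
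\end{lemma}
\begin{proof}
Let $T\subseteq V(G)$ maximize $|T|-|L(T)|$.  By Hall's theorem the
vertices outside $T$ can be given distinct colors outside $L(T)$, so
$T=V(G)$.  In particular the empty set is not a maximizer, and the maximum
is positive.
\end{proof}

\section{Peculiar graphs}

\begin{lemma}\label{lem:noattach}
A peculiar graph has no non-empty attachable clique.
\end{lemma}
\begin{proof}
Let $C$ be such a clique, and put $R_i=A_i\cup B_i$.  Each vertex of $R_i$
is complete to the anticomplete sets $Q_{i+1}$ and $Q_{i+2}$.  Hence $C$
meets some $Q_j$, say $Q_1$, and so it avoids $Q_2\cup Q_3$.  Since $A_2$
is not complete to $B_3$, the clique $C$ meets $R_2\cup R_3$.  A vertex of
$C\cap R_2$ has a neighbor in $Q_3$, which is anticomplete to $R_3$, so all
its neighbors in $R_3$ lie in $C$.  The same holds with $2$ and $3$
exchanged.  As $B_2$ is complete to $R_3$ and $A_3$ is complete to $R_2$,
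we get $R_2\cup R_3\subseteq C$.  But $R_2\cup R_3$ is not a clique.
\end{proof}

\begin{lemma}\label{lem:peculiar}
A peculiar graph $G$ is $L$-colorable whenever $|L(v)|\ge\omega_G(v)$ for
all $v$.
\end{lemma}
\begin{proof}
Fix a maximum pairing in each set $J_j=A_{j+1}\cup B_{j+2}$, and say that
its pairs have \emph{type} $j$.  A vertex of $Q_j$ has exactly one neighbor
in each pair whose type is not $j$.  Call the unpaired vertices of
$J_1\cup J_2\cup J_3$ \emph{single}.  Let $m$ be the number of pairs, $s$
the number of single vertices, and $s_j$ the number of single vertices in
$A_j\cup B_j$.  Put
\[
q_j=|Q_j|,\qquad k_j=m+s-s_j+q_j,\qquad n=2m+s+q_1+q_2+q_3.
\]
We may assume that $q_j-s_j$ is smallest for $j=3$.  Let
$d=\max(0,q_3-s_3)$.  We claim that:
\begin{equation}\label{p1}
\longbox{Lists have size at least $k_j$ on $Q_j$, at least $m+s+d$ on
single vertices, and at least $m+d$ on paired vertices.}
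\end{equation}
\begin{equation}\label{p2}
\longbox{Every pair $\{a,b\}$ satisfies $|L(a)|+|L(b)|\ge n-q_i$ for
$i=1,2,3$.  If it has type $3$, then also $|L(a)|+|L(b)|\ge n-d$.}
\end{equation}
Let $K_j$ be a largest clique in $J_j$.  By Lemma~\ref{lem:konig}, the
clique $K_1\cup K_2\cup K_3$ has size $m+s$ and contains all single
vertices.  The clique $K'_j=Q_j\cup K_j\cup B_{j+1}\cup A_{j+2}$ has size
$k_j$, and every vertex lies in some $K'_j$.  Since $k_j=m+s+(q_j-s_j)$ and
$k_j\ge m+q_j\ge m+d$, we obtain (\ref{p1}).

Now let $a\in A_{j+1}$ and $b\in B_{j+2}$.  Then $a\in K'_{j+2}$ and
$b\in K'_{j+1}$.  Replacing $K_j$ in $K'_j$ by $A_{j+1}$ or by $B_{j+2}$
gives two more cliques, so
\[
|L(a)|\ge\max(k_{j+2},\,k_j-s_{j+2}),\qquad
|L(b)|\ge\max(k_{j+1},\,k_j-s_{j+1}).
\]
Together with the identity $k_{i+1}+k_{i+2}=n-q_i+s_i$, this gives
(\ref{p2}).

\medskip

We now color some stable sets.  Each time, we delete the set from the graph
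and its color from all lists, and we update $m,q_j,k_j,n$.

First, as long as the two vertices of some pair have a common color, we
give it to both.  Then $m$ drops by one and $n$ by two, so (\ref{p1}) and
(\ref{p2}) are preserved.  After this phase, the two lists of every
remaining pair are disjoint.

Second, as long as $d>0$ and some color lies in at least two of the sets
$L(Q_j)$, we give it to one vertex of each $Q_j$ where it occurs, and we
decrease $d$ by one.  This preserves (\ref{p1}).  The sum of the list sizes
of a pair drops by at most one, while $n-d$ and each $n-q_i$ drop by at
least one.  So (\ref{p2}) is preserved too.

Suppose that the remaining graph is not colorable from the remaining lists,
and let $T$ be a minimal non-colorable set of vertices.  By
Lemma~\ref{lem:pot}, $|L(T)|<|T|$.  If $T$ contains no whole pair, then by
(\ref{p1}) we can color it greedily, taking the paired vertices first, then
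the single ones, then the rest.  So $T$ contains a pair, and (\ref{p2})
gives $|T|>n-q_i$ for each $i$.  Thus $T$ meets $Q_1$, $Q_2$ and $Q_3$.

If $d>0$, then the sets $L(Q_j)$ are pairwise disjoint, so
$|L(T)|\ge k_1+k_2+k_3\ge n$, a contradiction.  If $d=0$, then by
(\ref{p2}) $T$ contains no pair of type $3$.  A vertex of $T\cap Q_3$ then
has fewer than $k_3$ neighbors in $T$, which contradicts the minimality of
$T$.
\end{proof}

\section{Cobipartite graphs}\label{sec:cobip}

Associate a variable $x_v$ with each vertex, and let
$P_G=\prod_{uv\in E(G)}(x_u-x_v)$, defined up to sign.  For a function $t$
from $V(G)$ to the positive integers, let
\[
R_t=\mathbb Q[x_v: v\in V(G)]\,/\,(x_v^{t(v)}: v\in V(G)).
\]
We say that $G$ is \emph{$t$-good} if $P_G\neq0$ in $R_t$, that is, if
$P_G$ has a monomial in which each $x_v$ has exponent less than $t(v)$.
This property survives deleting edges and increasing $t$.

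\begin{theorem}[Alon and Tarsi \cite{AT}, Schauz \cite{Sch10}]\label{thm:at}
A $t$-good graph is $t$-paintable.  In particular it is $L$-colorable
whenever $|L(v)|\ge t(v)$ for all $v$.
\end{theorem}

For a set $X$ of vertices, let $\Delta(X)$ be the Vandermonde product of its
variables, and let $\Alt_X f=\sum_\sigma \mathrm{sgn}(\sigma)\,\sigma(f)$,
summed over the permutations of $X$.  If $t$ is constant on $X$, these
permutations act on $R_t$.  If $X$ is a clique and every other vertex is
complete or anticomplete to it, then $P_G$ is alternating in $X$.  For
disjoint sets $X=\{a_1,\dots,a_\mu\}$ and $Y=\{b_1,\dots,b_\mu\}$, Cauchy's
formula for $\det\bigl(1/(x_{a_i}-x_{b_j})\bigr)$ reads
\begin{equation}\label{cauchy}
\Alt_X\prod_{i\ne j}(x_{a_i}-x_{b_j})=\pm\Delta(X)\Delta(Y).
\end{equation}

\begin{lemma}\label{lem:basic}
\textup{(a)} Let $V(G)$ be partitioned into $V_1,V_2$.  If $G[V_1]$ is
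$t$-good and $G[V_2]$ is $t'$-good, where $t'(v)=t(v)-|N(v)\cap V_1|$, then
$G$ is $t$-good.  In particular, $G$ is $t$-good if its vertices can be
ordered so that each $v$ has fewer than $t(v)$ earlier neighbors.

\textup{(b)} If $t$ is constant on $X$, and the polynomial $f$ is
alternating in $X$ and non-zero in $R_t$, then $f\Delta(X)\ne0$ in $R_t$.
\end{lemma}
\begin{proof}
(a) The part of $P_G$ of highest degree in the variables of $V_2$ is
$\pm P_{G[V_1]}P_{G[V_2]}\prod_{v\in V_2}x_v^{|N(v)\cap V_1|}$, which is
non-zero in $R_t$.

(b) Let $z=\prod_v x_v^{t(v)-1}$.  Among the monomials of $f$ that divide
$z$, take one of least degree, and let $g$ be the quotient of $z$ by it.
Then $fg=cz$ in $R_t$ with $c\ne0$.  Since $z$ is symmetric in $X$, we have
$f\cdot\Alt_X g=\sum_\sigma\sigma(fg)=|X|!\,cz\neq0$.  Finally, $\Delta(X)$
divides $\Alt_X g$.
\end{proof}

The next lemma allows us to ignore the edges between two cliques.

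\begin{lemma}\label{lem:delete}
Let $X,Y$ be disjoint cliques of $G$ such that each other vertex is complete
or anticomplete to $X$, and complete or anticomplete to $Y$.  Fix a pairing
in $X\cup Y$, and let $X_1$ and $X_0$ be the sets of paired and unpaired
vertices of $X$.  Let $G^*$ be obtained from $G$ by making $Y$ complete to
$X_0$ and anticomplete to $X_1$.  If $t$ is constant on $X_1$ and constant
on $Y$, and $G^*$ is $t$-good, then $G$ is $t$-good.
\end{lemma}
\begin{proof}
Let the pairs be $\{a_i,b_i\}$ for $1\le i\le\mu$, with $a_i\in X_1$.  Put
$Y_1=\{b_1,\dots,b_\mu\}$ and $Y_0=Y\setminus Y_1$.  The polynomial
$P_{G^*}$ is alternating in $X_1$ and in $Y$.  Applying
Lemma~\ref{lem:basic}(b) twice, we get $P_{G^*}\Delta(X_1)\Delta(Y)\ne0$ in
$R_t$.  Let
\[
h=\Delta(Y_0)\prod_{a\in X_1,\;b\in Y_0}(x_b-x_a),\qquad
g=h\prod_{i\ne j}(x_{a_i}-x_{b_j}).
\]
By (\ref{cauchy}), $\Alt_{X_1}g=\pm\Delta(X_1)\Delta(Y_1)h$.  The degree of
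$\Delta(Y_1)h$ in the variables of $Y$ is $\binom{|Y|}2$, and $\Alt_Y$
annihilates all terms of smaller degree.  Hence
\[
\Alt_Y\bigl(\Delta(Y_1)h\bigr)
=\Alt_Y\Bigl(\Delta(Y_1)\Delta(Y_0)\prod_{b\in Y_0}x_b^{\mu}\Bigr)
=\pm\mu!\,|Y_0|!\,\Delta(Y).
\]
The sum of the images of $P_{G^*}g$ under all permutations of $X_1$ and of
$Y$ equals $P_{G^*}\Alt_Y\Alt_{X_1}g$.  It is therefore a non-zero multiple
of $P_{G^*}\Delta(X_1)\Delta(Y)$, and so $P_{G^*}g\ne0$ in $R_t$.  Since
$P_G$ divides $P_{G^*}g$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:rooted}
Let $H$ be a cobipartite graph with an attachable clique $C$.  Then $H$ is
$t$-good for the function $t$ equal to $|C|$ on $C$ and to $\omega_H$
elsewhere.
\end{lemma}
\begin{proof}
Partition $V(H)$ into cliques $X_1,X_2$, and write $i'=3-i$.  Let
$A=V(H)\setminus C$, $A_i=A\cap X_i$ and $C_i=C\cap X_i$.  Let $U_i$ be the
set of vertices of $A_i$ that have a non-neighbor in $A$, and let
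$B_i=A_i\setminus U_i$.  Since $C$ is attachable and $C_i$ is complete to
$A_i$, the set $C_i$ is anticomplete to $U_{i'}$.

Choose a maximum pairing in $U_1\cup U_2$, with $\mu$ pairs, and a maximum
pairing in $C_i\cup B_{i'}$ for each $i$.  Then pair the unpaired vertices
of $C_i$ with unpaired vertices of $U_{i'}$ for as long as possible.  This
splits $A_i$ into four sets:
\begin{itemize}
\item $T_i$, the $\mu$ vertices paired with a vertex of $A$;
\item $M_i$, the vertices paired with a vertex of $C$;
\item $Z_i$ and $W_i$, the unpaired vertices of $B_i$ and of $U_i$,
respectively.
\end{itemize}
Let $D_i$ be the set of unpaired vertices of $C_i$.  Then
$|C_i|=|D_i|+|M_{i'}|$, and one of $D_i,W_{i'}$ is empty.  Put
$M=M_1\cup M_2$, $Z=Z_1\cup Z_2$ and $D=D_1\cup D_2$.  We claim that:
\begin{align}
\omega_H(v)&\ge|A|-\mu &&\text{for } v\in A\setminus(T_1\cup T_2),
\label{c1}\\
\omega_H(v)&\ge|C|+|Z| &&\text{for } v\in Z,\label{c2}\\
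\omega_H(v)&\ge|C_i|+|A_i|+|Z_{i'}| &&\text{for } v\in A_i,\label{c3}\\
\omega_H(v)&\ge|A|-\mu+|D_i| &&\text{for } v\in M_i.\label{c4}
\end{align}
We use Lemma~\ref{lem:konig}.  A largest clique in $U_1\cup U_2$, together
with $B_1\cup B_2$, gives (\ref{c1}).  A largest clique $K_i$ in
$C_i\cup B_{i'}$ has size $|C_i|+|Z_{i'}|$ and contains $Z_{i'}$.  The
cliques $K_1\cup K_2$ and $K_i\cup A_i$ give (\ref{c2}) and (\ref{c3}).  If
$D_i$ is empty, then (\ref{c4}) follows from (\ref{c1}).  Otherwise
$W_{i'}$ is empty, and the right-hand sides of (\ref{c3}) and (\ref{c4})
are equal.

Lower $t$ to $|A|-\mu+|D_i|$ on $M_i$.  Let $H^+$ be the supergraph of $H$
whose non-edges are the chosen pairs and all pairs between $C_i$ and
$T_{i'}\cup W_{i'}$, for $i=1,2$.  We show that $H^+$ is $t$-good in three
steps.

\medskip

{\bf Step 1: removing $D$.}  By Lemma~\ref{lem:delete}, applied with
$(X,Y)=(M_{i'},C_i)$ for $i=1,2$, we may delete all edges between $M_{i'}$
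and $C_i$.  Now apply Lemma~\ref{lem:basic}(a) with $V_1=D$.  It subtracts
$|D|$ from $t$ on $(C\setminus D)\cup Z$, and $|D_i|$ on
$M_i\cup T_i\cup W_i$.  Call the resulting function $t'$.  It equals $|M|$
on $C'=C\setminus D$ and $|A|-\mu$ on $M$.  Putting the deleted edges back,
we see that it suffices to prove that $H^+\setminus D$ is $t'$-good.

\medskip

{\bf Step 2: removing $C'$.}  Let $H'$ be obtained from $H^+\setminus D$ by
deleting all edges between $M$ and $C'$.  Then $P_{H'}$ is alternating in
$M$.  By (\ref{cauchy}), the images of $P_{H^+\setminus D}$ under the
permutations of $M$ add up to $\pm P_{H'}\Delta(M)\Delta(C')$.  By
Lemma~\ref{lem:basic}(b), it suffices to show that $P_{H'}\Delta(C')\neq0$
in $R_{t'}$.  The part of this polynomial of highest degree in the variables
of $A$ is
\[
\pm\Delta(C')^2\,P_{H^+[A]}\prod_{v\in A}x_v^{|N_{H'}(v)\cap C'|}.
\]
As $t'=|C'|$ on $C'$, we have $\Delta(C')\ne0$ in $R_{t'}$, and so
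$\Delta(C')^2\ne0$ by Lemma~\ref{lem:basic}(b).  It remains to show that
$H^+[A]$ is $t''$-good, where $t''$ equals $|A|-\mu$ on $M$,
$\omega_H-|C|$ on $Z$, and $\omega_H-|C_i|$ on $T_i\cup W_i$.

\medskip

{\bf Step 3: the graph $H^+[A]$.}  By (\ref{c2}) we have $t''\ge|Z|$ on $Z$.
So Lemma~\ref{lem:basic}(a) allows us to remove $Z$ and subtract $|Z|$
elsewhere.  Let $Y_i=T_i\cup M_i\cup W_i$.  The new function $\tau$ equals
$|Y_1|+|Y_2|-\mu$ on $M$.  By (\ref{c3}) and (\ref{c1}), it is at least
$|Y_i|$ on $T_i\cup W_i$, and at least $|Y_1|+|Y_2|-\mu-|C_i|$ on $W_i$.

Assume by symmetry that $|M_1|\ge|M_2|$.  Then $\tau\ge|Y_2|+|W_1|$ on
$W_1$.  Indeed, if $W_2$ is empty, then $|Y_1|\ge|Y_2|+|W_1|$.  Otherwise
$D_1$ is empty, so $|C_1|=|M_2|\le|M_1|$, and the last bound of the previous
paragraph applies.

Lower $\tau$ to $|Y_2|$ on $Y_2$ and to $|Y_1|$ on $T_1$.  By
Lemma~\ref{lem:delete}, with $(X,Y)=(Y_1,Y_2)$, we may delete the edges
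between $T_1$ and $Y_2$.  In the order $Y_2,W_1,M_1,T_1$, each vertex $v$ now
has fewer than $\tau(v)$ earlier neighbors.  This finishes the proof.
\end{proof}

A set $Z\subseteq V(G)$ is \emph{removable} if $G[Z]$ is $t$-good for
$t(v)=\omega_G(v)-|N(v)\setminus Z|$.  The empty set is removable, and so is
the singleton of a simplicial vertex.  By Lemma~\ref{lem:basic}(a), if $Z$ is
removable in $G$ and $Z'$ is removable in $G\setminus Z$, then $Z\cup Z'$ is
removable in $G$.

\begin{lemma}\label{lem:front}
Let $G$ be a claw-free graph, $S$ a clique of simplicial vertices, and $F$ a
clique disjoint from $S$ such that $N(F)$ is a clique.  Then $F$ is contained
in a removable set disjoint from $S$.
\end{lemma}
\begin{proof}
We use induction on $|V(G)|+|F|$, and assume $F\neq\emptyset$.  Let $C=N(F)$.
If a non-empty removable set $Z$ is disjoint from $S$, we are done by
induction applied to $G\setminus Z$ and $F\setminus Z$.  So we may assume that
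there is no such set.  In particular no vertex of $F$ is simplicial, and so
$F$ is not complete to $C$.

Suppose that $C$ contains a vertex $s\in S$.  Then $C$ lies in the clique
$N[s]$, so $F^-=F\setminus N(s)$ is a non-empty proper subset of $F$, and
$N(F^-)\subseteq N[s]$.  By induction $F^-$ lies in a removable set disjoint
from $S$, contrary to our assumption.  Hence $C\cap S=\emptyset$.

For $c\in C$, let $I(c)=N(c)\cap F$ and $O(c)=N(c)\setminus(F\cup C)$.  Since
$c$ is not the center of a claw:
\begin{equation}\label{io}
\longbox{$O(c)$ is a clique, and for every $c'\in C$ we have
$O(c)\subseteq O(c')$ or $I(c)\subseteq I(c')$.}
\end{equation}
Let $C^+$ be the set of vertices of $C$ that are complete to $F$.  Choose
$y\in C\setminus C^+$ with $O(y)$ minimal under inclusion, and let
\[
Y=\{c\in C\setminus C^+: O(c)=O(y)\},\qquad D=C\setminus(C^+\cup Y).
\]
Let $X$ be the non-empty set of vertices of $F$ that are not complete to $Y$.
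Then $M=(F\setminus X)\cup C^+$ is a clique complete to $X\cup Y$.

If $c\in D$, then $O(c)\not\subseteq O(y)$, so by (\ref{io}) we have
$I(c)\subseteq I(y')$ for all $y'\in Y$.  Thus $D$ is anticomplete to $X$, and
$N(X)\subseteq M\cup Y$.  The vertices of $X$ are not simplicial, so some
$y'\in Y$ has a neighbor in $X$.  Applying (\ref{io}) to $y'$ gives
$O(y)\subseteq O(c)$ for all $c\in D$.  For $c\in C^+$, (\ref{io}) gives
$O(c)\subseteq O(y)$.

Consequently, in $G\setminus X$, the neighborhood of the clique $M\cup Y$ is
contained in the clique $D\cup O(y)$.  By induction, $M\cup Y$ lies in a set
$Z'$ that is removable in $G\setminus X$ and disjoint from $S$.  We show that
$Z=Z'\cup X$ is removable in $G$.

Fix a maximum pairing in $X\cup Y$, and let $X_1$ and $X_0$ be the sets of
paired and unpaired vertices of $X$.  Define
\[
t(v)=\begin{cases}
\omega_{G\setminus X}(v)-|N(v)\setminus Z| & \text{if } v\in Z',\\
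|M|+|Y|+|X_0| & \text{if } v\in X_0,\\
|M|+|X| & \text{if } v\in X_1.
\end{cases}
\]
Since $N(X)\subseteq Z$, Lemma~\ref{lem:konig} shows that
$t(v)\le\omega_G(v)-|N(v)\setminus Z|$ throughout $Z$.  The vertices of $Y$
have the same closed neighborhood in $G\setminus X$, so $t$ is constant on
$Y$, and Lemma~\ref{lem:delete} applies to $X,Y$ in $G[Z]$.  The graph
$G[Z]^*$ of that lemma is $t$-good by Lemma~\ref{lem:basic}(a): start with
$Z'$, then add $X_0$, then $X_1$.  Hence $Z$ is removable.
\end{proof}

\section{Elementary graphs}

We need to color an elementary graph while avoiding $p$ given colors at one
vertex $r$ of the root multigraph.  Throughout this section we put
$D(r)=d(r)+p$, and $D(v)=d(v)$ for $v\ne r$.  For an edge $e$ we put
$\epsilon(e)=p$ if $e\in\delta(r)$, and $\epsilon(e)=0$ otherwise.

\begin{lemma}\label{lem:orders}
Let $H$ be a bipartite multigraph, $r\in V(H)$ and $p\ge0$.  The sets
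$\delta(v)$ can be ordered so that every edge $e=uv$ satisfies
$\pi(e)+\epsilon(e)<\max(D(u),D(v))$.
\end{lemma}
\begin{proof}
We use induction on the number of edges.  Assume that there is an edge, and
let $U,V$ be the sides of the bipartition without their isolated vertices,
with $r\notin V$.  Let $T_0=V$ if $|V|\ge|U|$, and $T_0=U\setminus\{r\}$
otherwise.  Then $T_0$ is non-empty, avoids $r$, and satisfies
$|N(T_0)|\le|T_0|$.  Let $T\subseteq T_0$ be a minimal non-empty set with
$|N(T)|\le|T|$.  By minimality and Hall's theorem, there is a matching $M$
that covers exactly $T\cup N(T)$.

Take the orders given by induction for $H\setminus M$.  Insert each edge of
$M$ in first position at its end in $T$, and in last position at its other
end $w$.  Such an edge has $\pi+\epsilon=D(w)-1$.  For any other edge with an
end in $T$, the value of $\pi$ grows by one, and so does $D$ at both ends.
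For the remaining edges, $\pi$ does not change.
\end{proof}

\begin{lemma}[after \cite{NVS}]\label{lem:augment}
Let $J$ be a graph partitioned into cliques $X,Y$.  Fix a maximum pairing,
with $\mu$ pairs, and let $X_0\subseteq X$ and $Y_0\subseteq Y$ be the sets of
unpaired vertices.  Let $a,b\ge0$, and let $L$ have lists of size at least
$|X|+a$ on $X$ and at least $|Y|+b$ on $Y$.  A \emph{residue} is a list
assignment obtained from $L$ by deleting one set of at most $a$ colors from
all lists on $X$, and one set of at most $b$ colors from all lists on $Y$.
\begin{itemize}
\item[(a)] If $X_0$ or $Y_0$ is empty, then $J$ is $R$-colorable for every
residue $R$.
\item[(b)] Otherwise there is a vertex $z\in X_0\cup Y_0$, depending only on
$L$, $a$ and $b$, with the following property.  If $R$ is a residue and one
can pick pairwise distinct colors, one from $R(v)$ for each $v\in X_0\cup Y_0$
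and $\mu$ more from $R(z)$, then $J$ is $R$-colorable.
\end{itemize}
\end{lemma}
\begin{proof}
Let $R$ be a residue.  We first claim that:
\begin{equation}\label{witness}
\longbox{If $J$ is not $R$-colorable, then some set $T\subseteq X_0\cup Y_0$
meets both $X_0$ and $Y_0$ and satisfies $|R(T)|<|T|+\mu$.}
\end{equation}
As long as some pair has a common color, give it to both vertices and delete
it from all lists.  Say this is done $i$ times.  The remaining lists $R'$ have
size at least $|X|-i$ on $X$ and at least $|Y|-i$ on $Y$.  By Hall's theorem,
some set $W$ of uncolored vertices has $|R'(W)|<|W|$.  The two lists of a
remaining pair are disjoint and contain at least $|X|+|Y|-2i$ colors in all,
so $W$ contains no pair.  Hence $T=W\cap(X_0\cup Y_0)$ satisfies
$|R(T)|<|W|+i\le|T|+\mu$.  If $T$ avoids $X_0$, then $|W|\le|Y|-i$, so $W$
avoids $Y$; but then $|W|\le|X|-i\le|R'(W)|$, which is false.  Likewise $T$
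meets $Y_0$.  This proves (\ref{witness}), and with it (a).

For non-empty $W\subseteq X_0$, let $\varphi(W)=|L(W)|-|W|-\mu-a$, and note
that $\varphi(W)\ge|X_0|-|W|$.  Define $\varphi$ on non-empty subsets of $Y_0$
in the same way, with $b$ in place of $a$.  Let $W$ minimize $\varphi$ among
all these sets.  By symmetry we may assume $W\subseteq X_0$.  Choose any
$z\in W$.

Suppose that (b) fails for some residue $R$, and take $T$ as in
(\ref{witness}).  Let $T_X=T\cap X_0$ and $T_Y=T\cap Y_0$.  From
$\varphi(T_Y)+|T_Y|+\mu\le|R(T_Y)|<|T|+\mu$ we get
\[
|T_X|>\varphi(T_Y)\ge\varphi(W)\ge|X_0|-|W|.
\]
So $I=T\cap W$ is non-empty.  The inequality $\varphi(I)\ge\varphi(W)$ says
that $|L(W)\setminus L(I)|\le|W\setminus I|$.  It follows that
$|R(T\cup W)|<|T\cup W|+\mu$.  But $z\in W$, so the picked colors include
$|T\cup W|+\mu$ distinct elements of $R(T\cup W)$, a contradiction.
\end{proof}

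\begin{theorem}\label{thm:elem}
Let $G$, $H$ and $\Phi$ satisfy (a) and (b) of Theorem~\ref{thm:mr}.  Let
$r\in V(H)\setminus\Phi$, and let $P$ be a set of $p$ colors.  Suppose that
$|L(e)|\ge\omega_G(e)$ for all $e$, and $|L(e)|\ge d(r)+p$ for all
$e\in\delta(r)$.  Then $G$ has an $L$-coloring that uses no color of $P$ on
$\delta(r)$.
\end{theorem}
\begin{proof}
For each $q\in\Phi$ fix a maximum pairing in $X_q\cup Y_q$, with $\mu_q$
pairs.  The set $\delta(v)$ is a clique of $G$ when $v\notin\Phi$.  By this
and Lemma~\ref{lem:konig}:
\begin{equation}\label{weak}
\longbox{$|L(e)|\ge D(v)$ whenever $v\notin\Phi$ and $e\in\delta(v)$; and
$|L(e)|\ge d(q)-\mu_q$ whenever $q\in\Phi$ and $e\in\delta(q)$ is unpaired.}
\end{equation}
We derive the conclusion from (\ref{weak}) alone, by induction on $|\Phi|$.
If $\Phi$ is empty, delete $P$ from the lists on $\delta(r)$ and apply
Lemma~\ref{lem:orders} and Theorem~\ref{thm:galvin}.

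Now let $q\in\Phi$, let $X=X_q$ and $Y=Y_q$, and let $u,v$ be the other ends
of the edges in $X$ and $Y$, respectively.  Then $u,v\notin\Phi$.  By
(\ref{weak}), Lemma~\ref{lem:augment} applies to $J=G[X\cup Y]$ with
$a=D(u)-|X|$ and $b=D(v)-|Y|$.  Any coloring of $G\setminus(X\cup Y)$
determines a residue $R$: delete from the lists on $X$ the colors used on
$\delta(u)\setminus X$, and also $P$ if $u=r$; proceed likewise on $Y$.  It
suffices to find a coloring of $G\setminus(X\cup Y)$ as in the theorem for
which $J$ is $R$-colorable.

In case (a) of the lemma, we delete $q$ from $H$ and use induction.  In case
(b), assume by symmetry that $z\in X_0$.  Delete the edges of $Y\setminus Y_0$
from $H$, give the list $L(z)$ to each edge of $X\setminus X_0$, and remove
$q$ from $\Phi$, so that $X\cup Y_0$ becomes a clique.  The new degree of $q$
is $d(q)-\mu_q$, and no degree has increased.  So (\ref{weak}) still holds,
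and induction provides a coloring.  Let $R$ be the residue determined by its
restriction to $G\setminus(X\cup Y)$.  The colors on the clique $X\cup Y_0$
are distinct colors of the kind required in Lemma~\ref{lem:augment}(b).
Hence $J$ is $R$-colorable.
\end{proof}

\section{Claw-free perfect graphs}

We first prove the main theorem, and then its on-line version for
line-graphs.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take a counterexample with as few vertices as possible.  Deleting vertices
does not increase $\omega_G(v)$.  So, for every non-empty set $Z$ disjoint
from $S$, the coloring of $S$ extends to $G\setminus Z$.  If $Z$ is removable,
it extends further to $G$ by Theorem~\ref{thm:at}.  With
Lemma~\ref{lem:front}, this gives:
\begin{equation}\label{norem}
\longbox{No non-empty set disjoint from $S$ is removable, and no non-empty
clique $F$ disjoint from $S$ has a clique as its neighborhood $N(F)$.}
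\end{equation}
The set $N[S]$ is a clique and $V(G)\ne S$, so (\ref{norem}) implies that
$N[S]\ne V(G)$.

Consider the non-empty sets $A\subseteq V(G)\setminus N[S]$ such that $G[A]$
is connected, $N(A)$ is a clique, and every vertex of $N(A)$ has a neighbor
outside $N[A]$.  Any component of $G\setminus N[S]$ is such a set.  Choose a
minimal one, and put $C=N(A)$ and $G_0=G[A\cup C]$.  Note that $A\cup C$ is
disjoint from $S$.  We claim that:
\begin{equation}\label{atom}
\mbox{$G_0$ has no clique cutset.}
\end{equation}
Otherwise let $K$ be a minimal clique cutset of $G_0$.  Every vertex of $K$
has a neighbor in each component of $G_0\setminus K$.  Since $C$ is a clique,
some component $A'$ avoids $C$.  Then $A'$ is a proper subset of $A$ with
$N(A')=K$, which contradicts the choice of $A$.  So (\ref{atom}) holds.

Let $W$ be the set of vertices outside $G_0$ that have a neighbor in $C$.
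Since $G$ is claw-free and $W$ is anticomplete to $A$:
\begin{equation}\label{claw}
\longbox{If $w\in W$ is adjacent to $c\in C$, and $c$ has non-adjacent
neighbors $z\in A$ and $e\in A\cup C$, then $w$ is adjacent to $e$, and so
$e\in C$.}
\end{equation}
In particular $C$ is attachable in $G_0$.  Moreover, each $c\in C$ has a
neighbor in $A$, so its neighbors in $W$ form a clique.  Hence, if $W$ is
complete to $C$, then $W\cup C$ is a clique.  By (\ref{atom}) and
Theorem~\ref{thm:cs}, one of the following three cases occurs.

\medskip

(I) \emph{$G_0$ is peculiar.}  By Lemma~\ref{lem:noattach}, $C$ is empty, so
$G_0$ is a component of $G$.  We color it by Lemma~\ref{lem:peculiar}, and the
rest of $G$ by minimality, a contradiction.

\medskip

(II) \emph{$G_0$ is cobipartite.}  Partition it into cliques $X,Y$.  By
(\ref{norem}), $A$ is not a clique, so it contains non-adjacent vertices
$x\in X$ and $y\in Y$.  If $C$ avoids $Y$, then $N(Y)\subseteq X$, contrary to
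(\ref{norem}).  So $C$ meets $Y$, and likewise $X$.

Let $c\in C\cap X$ and $c'\in C\cap Y$.  As $C$ is attachable, $c$ is not
adjacent to $y$, and $c'$ is not adjacent to $x$.  By (\ref{claw}), $c$ and
$c'$ have the same neighbors in $W$.  Therefore $W$ is complete to $C$, and
$\omega_G(c)-|W|\ge|C|$ for all $c\in C$.  By Lemma~\ref{lem:rooted}, the set
$A\cup C$ is removable, contrary to (\ref{norem}).

\medskip

(III) \emph{$G_0$ is elementary and not cobipartite.}  Take $H$ and $\Phi$ as
in Theorem~\ref{thm:mr}, with no isolated vertex in $H$.  By (\ref{atom}),
$G_0$ has no simplicial vertex.  We claim that:
\begin{equation}\label{two}
\mbox{Every vertex $u\in V(H)\setminus\Phi$ has at least two neighbors in $H$.}
\end{equation}
Suppose that $v$ is its only neighbor.  If $v\notin\Phi$, then the edges $uv$
are simplicial in $G_0$.  If $v\in\Phi$, say $\delta(u)=X_v$, then the clique
$Y_v$ separates $X_v$ from the rest of $G_0$, which is non-empty because $G_0$
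is not cobipartite.  Both are impossible, so (\ref{two}) holds.

\begin{equation}\label{star}
\longbox{If $C\neq\emptyset$, then $C=\delta(r)$ for some $r\notin\Phi$, and
$W$ is complete to $C$.}
\end{equation}
The edges in $C$ meet pairwise and $H$ is bipartite, so $C\subseteq\delta(r)$
for some $r$.  Choose $r\notin\Phi$ if possible.  Let $w$ be any vertex of the
non-empty set $W$.

Suppose that $r\in\Phi$.  Let $c=ru$ be any neighbor of $w$ in $C$, say
$c\in X_r$.  By (\ref{two}) there is an edge $z\in\delta(u)\setminus X_r$.  It
lies in $A$ and is anticomplete to $Y_r$.  By (\ref{claw}), $w$ is adjacent to
all neighbors of $c$ in $Y_r$.  The same holds with $X_r$ and $Y_r$ exchanged.
By the connectivity in Theorem~\ref{thm:mr}(c), $w$ is complete to
$X_r\cup Y_r$.  So this set lies in $C$, although it is not a clique.  Hence
$r\notin\Phi$.

Let $c=rv$ be a neighbor of $w$ in $C$.  As $c$ is not simplicial in $G_0$, it
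has a neighbor $z\in\delta(v)\setminus\delta(r)$, and $z\in A$.  Since $H$ is
bipartite, $z$ is adjacent to no edge $rv'$ with $v'\ne v$.  By (\ref{claw}),
$w$ is adjacent to all these edges.  By (\ref{two}) there is at least one of
them, and the same argument applied to it shows that $w$ is complete to
$\delta(r)$.  This proves (\ref{star}).

Color $G\setminus(A\cup C)$ by minimality, and let $P$ be the set of colors
used on $W$.  If $C$ is empty, then so is $P$, and we take any $r\notin\Phi$.
Otherwise $W\cup\delta(r)$ is a clique by (\ref{star}), so the lists on
$\delta(r)$ have size at least $d(r)+|P|$.  In both cases
Theorem~\ref{thm:elem} extends the coloring to $G_0$.  This last contradiction
proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:online}]
Let $G$ be the line-graph of $H$.  By a theorem of Maffray \cite{Maf}, every
block of $H$ is bipartite, or becomes $K_4$ or $K_{1,1,n}$ when parallel edges
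are identified.  Order the blocks so that each block $B$ meets the union of the
earlier ones in at most one vertex.  Call this vertex $r$, choosing any vertex
of $B$ if there is none.  Let $p$ be the number of edges at $r$ in earlier
blocks, and let $C$ be the set of edges of $B$ at $r$.  Define $t=\omega_G-p$
on $C$, and $t=\omega_G$ on the other edges of $B$.

The line-graph of $B$ is $t$-paintable.  If $B$ is bipartite, this follows from
Lemma~\ref{lem:orders} and Theorem~\ref{thm:galvin}.  Otherwise the line-graph
of $B$ is cobipartite, being covered by a star and a triangle or by two stars.
The clique $C$ is attachable in it, and $t\ge|C|$ on $C$.  So
Lemma~\ref{lem:rooted} and Theorem~\ref{thm:at} apply.

In each round Painter treats the blocks in order.  In block $B$, Painter
disregards the marks on $C$ if an edge at $r$ has just been colored in an
earlier block, and answers the remaining marks by the strategy for $B$.  An
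edge of $C$ is disregarded in at most $p$ rounds, so no edge loses all its
tokens.
\end{proof}

\end{document}
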